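\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[margin=20mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assum}[thm]{Assumption}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\one}{{\bf 1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sess}{\sigma_{\rm ess}}

\begin{document}

\title{Volume growth, jump order, and the inverse problem\\
for the essential spectrum of non-local Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the essential spectra of symmetric $\alpha$-stable-like Dirichlet forms on $\R^n$ for $\alpha<1$.
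They are exactly the closed subsets of $[0,\infty)$ which, for some $C$, meet every interval $[\lambda,C\lambda]$.
The same is true for small $\alpha$ on any unbounded Ahlfors regular space.
For $n\ge2$, we also classify the generators up to unitary equivalence.
These statements fail for $\alpha>1$. In that range, large gaps occupy at most the fraction $2/\alpha-1$
of the logarithmic energy scale, whatever the ellipticity constants are, and this fraction is optimal.
\end{abstract}

\section{Introduction}
We study how much of the spectrum of a non-local Dirichlet form is determined by the volume growth and the size of the jump kernel.
Suppose that balls of radius $r$ have volume comparable to $r^\eta$,
and that the jump kernel is measurable and comparable to $d(x,y)^{-\eta-\alpha}$.
We first find all the possible essential spectra when $\alpha$ is below a threshold, which is $1$ for $\R^n$ (Theorem \ref{thm:set}).
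On $\R^n$ with $n\ge2$, we find all the possible generators up to unitary equivalence (Theorem \ref{thm:unitary}).
We then show that a new obstruction appears for $\alpha>1$, and we determine its exact exponent (Theorems \ref{thm:rigid} and \ref{thm:sharp}).

Brooks \cite{B81} estimated the bottom of the essential spectrum of a complete manifold by its volume growth.
Folz \cite{F14} and Haeseler-Keller-Wojciechowski \cite{HKW13} obtained such estimates for graphs and for Dirichlet forms with an intrinsic metric.
Our starting point is the work of Shiozawa \cite{S25}, whose estimate for general non-local forms involves both the volume growth and the rate of big jumps.
For the forms described above, it shows that the essential spectrum begins at $0$ (\cite[Subsection 4.1]{S25}).
All of these results concern a single point of the essential spectrum.

One may expect two-sided bounds on the volume and the kernel to say much more.
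On $\R^n$, they force the heat kernel to be comparable to that of the fractional Laplacian (Chen-Kumagai \cite{CK03}),
and the spectrum of the latter is $[0,\infty)$ and absolutely continuous.
A short argument gives one restriction: the essential spectrum meets $[\lambda,C\lambda]$ for every $\lambda>0$ (Proposition \ref{prop:nec}).
We prove that for $\alpha<1$ there is no other.
In fact, for $n\ge2$, \emph{every} injective nonnegative self-adjoint operator satisfying this restriction
is unitarily equivalent to the operator of an $\alpha$-stable-like form.

Several theorems on prescribed spectra are known for other classes of operators.
Colin de Verdi\`ere \cite{CdV87} prescribed finitely many eigenvalues of a Laplacian,
and Hempel-Seco-Simon \cite{HSS91} prescribed the essential spectrum of a Neumann Laplacian.
See \cite{BK22} for a survey, and \cite{HP02} for gaps created by high contrast.
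The result closest to ours is due to Bendikov-Krupski \cite{BK14}, who prescribed the spectrum of a hierarchical Laplacian on an ultrametric space.
In these constructions the space splits, or almost splits, into independent pieces.
Hierarchical Laplacians can also be defined on the line through the dyadic intervals (see, e.g., \cite{AGM17}).
However, their kernels are far smaller than $|x-y|^{-1-\alpha}$ near the endpoints of long intervals.
The difficulty in our problem is to keep the lower bound of the kernel at all places and scales while prescribing the spectrum exactly.

In Section \ref{sect:inverse}, we do this by rotating a hierarchical Laplacian.
At each scale we conjugate it by an orthogonal operator of finite range, which does not change the spectrum.
The rotation is designed to create jumps across the boundaries of the cubes.
It also creates negative terms in the kernel, but these are dominated by the jumps created at the preceding scale.
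Solving for the operator with the eigenvalues held fixed is in the spirit of P\"oschel \cite{P83},
and our passage to the limit is a variant of the cascade construction of wavelets (Daubechies \cite{D88}).

In Section \ref{sect:gap}, we prove an inequality of Cheeger type for an arbitrary Dirichlet form,
in which each large gap of the essential spectrum gives an improvement (Theorem \ref{thm:cheeger}).
For finite graphs, related uses of higher eigenvalues and level sets appear in \cite{KLLOT13,LOT14}.
We deduce a bound on the gaps for $\alpha>1$, and we show in Section \ref{sect:sharp} that its exponent is optimal.
The classification at $\alpha=1$ is not settled here; see Remark \ref{rem:open}.

\section{Preliminaries}
Our terminology on Dirichlet forms is that of \cite{FOT11}.
Let $(E,d)$ be a locally compact separable metric space with a Radon measure $m$ of full support.
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2=L^2(E;m)$, and $\cE(u)$ for $\cE(u,u)$.
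Functions are real valued, and operators are complexified when they are compared with operators on a complex space.
The nonnegative self-adjoint operator associated with a Dirichlet form is denoted by $H$, so that $-H$ is the generator.
Let $K_x(r)$ be the closed ball of radius $r$ around $x$.

In this section and the next, we work under the following assumption.

\begin{assum}\label{assum:space}\rm
\begin{enumerate}
\item[(i)] Closed balls are compact, and for some $\eta>0$ we have $m(K_x(r))\asymp r^\eta$ for all $x\in E$ and $r>0$.
\item[(ii)] There are constants $M_0>1$, $C_0\ge1$ and $\theta\in(0,\eta]$ with the following property.
After removal of a null set from $E$, there are Borel partitions ${\mathcal Q}_k$ $(k\in\Z)$ of $E$, each refining the previous one,
such that every $I\in{\mathcal Q}_k$ satisfies, with $\ell=M_0^{-k}$,
\[
{\rm diam}\,I\le\ell,\qquad m(I)\ge\ell^\eta/C_0,\qquad
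m(\{x\in I\mid d(x,E\setminus I)\le t\ell\})\le C_0t^\theta m(I)\quad(0<t\le1).
\]
\end{enumerate}
\end{assum}

By Christ \cite[Theorem 11]{C90}, (i) implies (ii) for some $\theta>0$.
Hence (ii) only serves to fix the value of $\theta$.
On $\R^n$ we use the dyadic grid of cubes with side $2^{-k}/\sqrt n$, for which $\eta=n$ and $\theta=1$.

Let $0<\alpha<2$. A form is called \emph{$\alpha$-stable-like} if
\begin{equation}\label{eq:form}
\cE(u)=\iint_{x\ne y}(u(x)-u(y))^2J(x,y)\,m(\dd x)m(\dd y),\qquad \cF=\{u\in L^2\mid\cE(u)<\infty\},
\end{equation}
where $J$ is symmetric and measurable, and $J(x,y)\asymp d(x,y)^{-\eta-\alpha}$ for all $x\ne y$.
We then call $H$ an \emph{$\alpha$-stable-like operator}.
The space $\cF$ does not depend on $J$, and it contains the Lipschitz functions of compact support.
The form is a Dirichlet form. It is regular on $\R^n$, where $\cF$ is the Sobolev space of order $\alpha/2$.
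It is also regular whenever $\alpha<\theta$, since Section \ref{sect:inverse} provides a core of continuous functions with compact support.

We say that $\Sigma\subset[0,\infty)$ has \emph{bounded gap ratios} if, for some $C_*\ge1$,
\begin{equation}\label{eq:ratio}
\Sigma\cap[\lambda,C_*\lambda]\ne\emptyset\quad\text{for all }\lambda>0.
\end{equation}

\begin{prop}\label{prop:nec}
An $\alpha$-stable-like operator $H$ is injective, and $\sess(H)$ has bounded gap ratios.
\end{prop}

\begin{proof}
If $\cE(u)=0$, then $u$ is constant, and so $u=0$ because $m(E)=\infty$.

Let $\lambda=r^{-\alpha}$ and $x\in E$. By Assumption \ref{assum:space} (i), there is $y$ with $3r\le d(x,y)\le Cr$.
Let $f$ be a linear combination of $(r-d(x,\cdot))_+$ and $(r-d(y,\cdot))_+$ with $\int f\,\dd m=0$ and $\|f\|=1$.
The upper bound of $J$ gives $\cE(f)\le C_1\lambda$.
If $K$ is a ball of radius $(C+1)r$ containing the support of $f$, then the lower bound of $J$ gives
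\[
(f,u)^2\le\frac1{2m(K)}\iint_{K\times K}(u(z)-u(z'))^2\,m(\dd z)m(\dd z')\le\frac{C_1}\lambda\,\cE(u),\quad u\in\cF.
\]
Here $C_1$ is independent of $x$ and $\lambda$.
Taking $u=\one_{[0,s)}(H)f$, we get $\|\one_{[0,s)}(H)f\|^2\le C_1s/\lambda$.
Thus the spectral projection $\Pi$ for $[\lambda/(4C_1),4C_1\lambda]$ satisfies $\|\Pi f\|^2\ge1/2$.
Since $f$ tends weakly to $0$ as $x\to\infty$, the rank of $\Pi$ is infinite.
\end{proof}

\section{Prescribed spectrum}\label{sect:inverse}
The main results of this paper are the following converses of Proposition \ref{prop:nec}.

\begin{thm}\label{thm:set}
Let $0<\alpha<\theta\wedge2$.
\begin{enumerate}
\item[{\rm (i)}] A closed set $\Sigma\subset[0,\infty)$ is the essential spectrum of an $\alpha$-stable-like operator on $E$
if and only if it has bounded gap ratios.
\item[{\rm (ii)}] Let $A$ be an injective nonnegative self-adjoint operator on a separable Hilbert space.
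Assume that $A$ has an orthonormal basis of eigenvectors and that $\sess(A)$ has bounded gap ratios.
Then $A$ is unitarily equivalent to an $\alpha$-stable-like operator on $E$
which has an orthonormal basis of H\"older continuous eigenfunctions with compact support.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:unitary}
Let $n\ge2$ and $0<\alpha<1$. A nonnegative self-adjoint operator $A$ on a separable Hilbert space
is unitarily equivalent to an $\alpha$-stable-like operator on $\R^n$
if and only if $A$ is injective and $\sess(A)$ has bounded gap ratios.
\end{thm}

In both theorems, the constants in $J\asymp d^{-\eta-\alpha}$ depend on $\Sigma$ or $A$ only through the constant $C_*$ of \eqref{eq:ratio}.
The point spectrum, the singular continuous and absolutely continuous parts, and their multiplicities are all prescribed in Theorem \ref{thm:unitary}.

In the rest of this section, we assume that $\alpha<\theta\wedge2$.

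\subsection{Rotation at one scale}
Two distinct cubes $I,I'\in{\mathcal Q}_k$ are \emph{neighbors} if $d(I,I')\le M_0^{-k}$.
Fix $N\ge2$ such that each cube has fewer than $N$ neighbors.
We give the cubes of each ${\mathcal Q}_k$ the colors $1,\dots,N$, so that neighbors have different colors and each color occurs infinitely often.
To do so, first color an infinite family of cubes no two of which are neighbors, and then continue greedily.
On $\R^n$, we take instead $N=p^n$ for a large integer $p$, and color each cube by its position in the grid modulo $p$.
Again by greedy coloring, we divide the pairs of neighbors in ${\mathcal Q}_k$ into $2N$ \emph{matchings}, that is, families of disjoint pairs.
Put
\[
R=4N+3,\qquad\rho=4R.
\]

Fix $\Lambda\ge N$, and let $M$ be a large power of $M_0$.
\emph{The constants $c,C,C_1$ below depend on $E$, $\alpha$ and $\Lambda$, but not on $M$.}
Constants which also depend on $M$ are written $c_M,C_M$.
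All statements hold for sufficiently large $M$. For $j\in\Z$, define
\[
\ell_j=M^{-j},\quad\lambda_j=\ell_j^{-\alpha},\quad\tau=M^{-\theta},\quad\eps=\tau M^{-\eta},\quad
\gamma_j=\tau\lambda_j\ell_j^{-\eta}=\eps\lambda_j\ell_{j+1}^{-\eta}.
\]
The condition $\alpha<\theta$ will be used mainly through the identity
\begin{equation}\label{eq:gain}
\eps\gamma_j=M^{\alpha-\theta}\gamma_{j-1}.
\end{equation}

Let $\cD_j$ be the partition ${\mathcal Q}_k$ with $M_0^{-k}=\ell_j$.
The cubes $S\in\cD_{j+1}$ contained in $I\in\cD_j$ are the \emph{children} of $I$.
A child is \emph{outer} if $d(S,E\setminus I)\le\rho\ell_{j+1}$, and \emph{inner} otherwise.
By Assumption \ref{assum:space} (ii),
\begin{equation}\label{eq:outer}
\text{the outer children of $I$ have total measure at most }C\tau\,m(I).
\end{equation}

Let $V_j$ be the space of functions which are constant on each cube of $\cD_j$.
On $V_{j+1}$, let $P_j$ be the averaging over the cubes of $\cD_j$, and put $Q_j=1-P_j$ and $Q_I=\one_IQ_j$.
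An operator $T$ of finite range on $V_{j+1}$ has a kernel $T(x,y)$ with respect to $m$ which is constant on products of children.
We denote this constant by $T(S,S')$. If $\|T\|_\infty$ is the operator norm for the supremum norm, then
\begin{equation}\label{eq:entry}
|T(S,S')|\le C\ell_{j+1}^{-\eta}\|T\|_\infty.
\end{equation}

We now define the hierarchical operator to be rotated. Take numbers $e_{j,i}$ such that
\begin{equation}\label{eq:energies}
\lambda_j\le e_{j,1},\qquad e_{j,i}+\lambda_j\le e_{j,i+1}\quad(1\le i<N),\qquad t_j:=e_{j,N}\le\Lambda\lambda_j.
\end{equation}
Since $M$ is large, $t_{j-1}\le\lambda_j/4$.
For $I\in\cD_j$ of color $i$, put $e_I=e_{j,i}$.
Let $e_j$ denote multiplication by $\sum_{I\in\cD_j}e_I\one_I$.

Suppose that $I\in\cD_j$ has color $N$. Each child has measure at most $CM^{-\eta}m(I)\le C\tau m(I)$.
By \eqref{eq:outer}, the inner children can therefore be divided into two families, each of measure at least $(1/2-C\tau)m(I)$.
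Let $h_I$ be a function of mean zero and norm one which is constant on each family and vanishes elsewhere.
Then $h_I^2\le(1+C\tau)/m(I)$.
For each such cube, take any number
\begin{equation}\label{eq:free}
s_I\in[\tfrac32t_{j-1},\tfrac32t_j],
\end{equation}
and define on $V_{j+1}$ the operator
\[
D_j=e_jQ_j+\sum_{I\in\cD_j\text{ of color }N}(s_I-t_j)\,h_I\otimes h_I.
\]
The intervals in \eqref{eq:free} cover $(0,\infty)$, so the functions $h_I$ can carry arbitrary eigenvalues.

We next define the rotation. For neighbors $I,I'\in\cD_j$, let $n_{II'}(x,y)=\ell_{j+1}^{-\eta}$
if one of $x,y$ lies in a child $S$ of $I$ and the other in a child $S'$ of $I'$ with $d(S,S')\le\rho\ell_{j+1}$.
Let $n_{II'}(x,y)=0$ otherwise. Put
\[
\Delta_{II'}f(x)=\int_E(f(x)-f(y))\,n_{II'}(x,y)\,m(\dd y)
\]
and
\begin{equation}\label{eq:X}
X_{II'}=\lambda_j\left(\frac{Q_I\Delta_{II'}Q_{I'}-Q_{I'}\Delta_{II'}Q_I}{e_{I'}-e_I}
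+2P_j\Delta_{II'}Q_je_j^{-1}-2e_j^{-1}Q_j\Delta_{II'}P_j\right).
\end{equation}
This operator depends only on the unordered pair $\{I,I'\}$.
It is antisymmetric, acts only on $I\cup I'$, and satisfies $\|X_{II'}\|_\infty\le C$ by \eqref{eq:energies}.
It annihilates the constants. It also annihilates every $h_{I''}$, $I''\in\cD_j$, because $n_{II'}$ involves only outer children.

Let $X^{(i)}$ be the sum of the $X_{II'}$ over the $i$-th matching, let $X=\sum_iX^{(i)}$, and put
\[
U_j=\exp(\eps X^{(1)})\cdots\exp(\eps X^{(2N)}).
\]
Then $U_j$ is orthogonal on $V_{j+1}\cap L^2$, and
\begin{equation}\label{eq:U}
U_j1=1,\qquad U_jh_I=h_I,\qquad\|U_j^{\pm1}-(1\pm\eps X)\|_\infty\le C\eps^2.
\end{equation}
Each factor links only neighbors.
Hence the values of $U_j^{\pm1}f$ on $I\in\cD_j$ depend only on the values of $f$ on those $I'\in\cD_j$ with $d(I,I')\le4N\ell_j=(R-3)\ell_j$.

The contribution of the $j$-th scale to the jump kernel will come from
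\begin{equation}\label{eq:k}
k_j=e_j-U_j(e_{j-1}P_j+D_j)U_j^*.
\end{equation}

\begin{lem}\label{lem:one}
The kernel $k_j(x,y)$ vanishes if $d(x,y)>(2R-3)\ell_j$. For all $S,S'\in\cD_{j+1}$,
\[
\gamma_j\one_{\{d(S,S')\le\rho\ell_{j+1}\}}-C\eps\gamma_j\le k_j(S,S')\le C\gamma_j/\tau.
\]
\end{lem}

\begin{proof}
The first assertion follows from the range of $U_j$, since $e_{j-1}P_j+D_j$ acts on each cube of $\cD_j$ separately. Put
\[
B=e_{j-1}P_j+e_jQ_j,\qquad g=(e_j-e_{j-1})P_j+\sum_{I\text{ of color }N}(t_j-s_I)\,h_I\otimes h_I.
\]
By \eqref{eq:entry} and \eqref{eq:U}, the kernel of $k_j-g-\eps[B,X]$ is bounded by $C\eps\gamma_j$,
and that of $\eps[B,X]$ is bounded by $C\gamma_j$.
The kernel of $g$ is bounded by $C\lambda_j\ell_j^{-\eta}=C\gamma_j/\tau$. This proves the upper bound.

For the lower bound, let $I$ and $I'$ be the parents of $S$ and $S'$.
\begin{enumerate}
\item[(a)] Let $I=I'$. If the color of $I$ is not $N$, then $g\ge3\lambda_j/(4m(I))$ on $I\times I$.
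If it is $N$, then $|t_j-s_I|\le t_j-\frac32t_{j-1}$, and so
\[
m(I)\,g\ge t_j-t_{j-1}-(1+C\tau)\left(t_j-\tfrac32t_{j-1}\right)\ge\tfrac12t_{j-1}-C\tau t_j\ge\tfrac14\lambda_{j-1}.
\]
The last step uses $\tau\lambda_j=M^{\alpha-\theta}\lambda_{j-1}$.
In both cases $g\ge cM^{\theta-\alpha}\gamma_j$, and therefore $k_j(S,S')\ge\gamma_j$.

\item[(b)] Let $I$ and $I'$ be neighbors. Then $g=0$ on $I\times I'$.
Write $P=P_j$, $Q=Q_j$ and ${\sf n}=-\one_I\Delta_{II'}\one_{I'}$. The kernel of ${\sf n}$ is $n_{II'}\ge0$ on $I\times I'$.
By \eqref{eq:X},
\[
\one_IX\one_{I'}=\lambda_j\left(\frac{Q{\sf n}Q}{e_I-e_{I'}}-\frac2{e_{I'}}P{\sf n}Q+\frac2{e_I}Q{\sf n}P\right).
\]
Let $\hat e_I$ be the value of $e_{j-1}$ on $I$. The numbers $a=2(1-\hat e_{I'}/e_I)$ and $b=2(1-\hat e_I/e_{I'})$ belong to $[1,2]$, and
\begin{align*}
\lambda_j^{-1}\one_I[B,X]\one_{I'}&=Q{\sf n}Q+aQ{\sf n}P+bP{\sf n}Q\\
&={\sf n}+(a-1){\sf n}P+(b-1)P{\sf n}-(a+b-1)P{\sf n}P.
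\end{align*}
The kernels of ${\sf n}P$ and $P{\sf n}$ are nonnegative. By \eqref{eq:outer}, that of $P{\sf n}P$ is at most $C\tau\ell_j^{-\eta}$.
Multiplying by $\eps\lambda_j$, we get the required bound.

\item[(c)] In the remaining case, $d(S,S')>\ell_j\ge\rho\ell_{j+1}$, and both $g$ and $[B,X]$ vanish on $I\times I'$.
\qedhere
\end{enumerate}
\end{proof}

\subsection{Wavelets}
We now compose the rotations of all the finer scales.
The resulting functions are not nonnegative, but their negative parts are only of order $\eps\tau$.

\begin{lem}\label{lem:phi}
For $I_0\in\cD_j$, let $f_j=\one_{I_0}$ and $f_{k+1}=U_kf_k$ for $k\ge j$.
Then $f_k$ converges uniformly to a function $\phi_{I_0}$ with the following properties.
\begin{enumerate}
\item[{\rm (i)}] $\phi_{I_0}(x)=0$ if $d(x,I_0)>(R-1)\ell_j$, and $\sum_{I\in\cD_j}\phi_I=1$.
\item[{\rm (ii)}] $\sum_{I\in\cD_j}(\phi_I)_-\le C\eps\tau$. In particular, $\sum_{I\in\cD_j}|\phi_I|\le2$.
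\item[{\rm (iii)}] $\phi_{I_0}$ is H\"older continuous and belongs to $\cF$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $f_k\in V_k$. Let $\Delta$ be the sum of the $\Delta_{II'}$ over the pairs of neighbors in $\cD_k$.
On $V_k$ we have $X=-2\lambda_ke_k^{-1}Q_k\Delta$. Hence
\[
f_{k+1}=f'+f'',\qquad f'=f_k-2\eps\lambda_ke_k^{-1}\Delta f_k,\qquad
f''=2\eps\lambda_ke_k^{-1}P_k\Delta f_k+(U_k-1-\eps X)f_k.
\]
On a child of $I'$, the value of $f'$ is a convex combination of the values of $f_k$ on $I'$ and its neighbors.
The weight of $I'$ is at least $1-C\eps$.
By \eqref{eq:outer}, \eqref{eq:U} and $\eps\le\tau$, the function $|f''|$ is bounded on $I'$ by $C\eps\tau$ times the oscillation of $f_k$
over the cubes within distance $(R-3)\ell_k$ of $I'$.

For $I\in\cD_k$, let $\cN(I)$ be the set of $I'\in\cD_k$ with $d(I,I')\le R\ell_k$.
Let $\mu_I$ and $o_I$ be the minimum and the oscillation of $f_k$ over $\cN(I)$.
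Fix a child $S$ of $I$, and let ${\mathcal P}$ be the set of parents of the members of $\cN(S)$.
Every cube of $\cD_k$ within distance $(R-3)\ell_k$ of a member of ${\mathcal P}$ belongs to $\cN(I)$. Thus, on the cubes of $\cN(S)$,
\begin{equation}\label{eq:step}
\mu_I\le f'\le\mu_I+o_I,\qquad|f''|\le C_1\eps\tau\,o_I,\qquad|f_{k+1}-f_k|\le C\eps\,o_I.
\end{equation}
Any two members of $\cN(S)$ are at distance at most $(2R+1)\ell_{k+1}\le\rho\ell_{k+1}$.
Therefore, on each of them, the convex combination $f'$ gives weight at least $c\eps$ to every member of ${\mathcal P}$.
We distinguish two cases.
\begin{enumerate}
\item[(a)] The oscillation of $f_k$ over ${\mathcal P}$ is at least $o_I/4$.
Then $f_k\ge\mu_I+o_I/4$ on one member of ${\mathcal P}$, and $f_k\le\mu_I+3o_I/4$ on one member.
So on $\cN(S)$, the function $f'$ stays at distance at least $c\eps o_I/4$ from both ends of $[\mu_I,\mu_I+o_I]$.
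Since $\tau$ is small, we get $\mu_S\ge\mu_I$ and $o_S\le(1-c\eps/4)o_I$.
\item[(b)] This oscillation is less than $o_I/4$. Then \eqref{eq:step} gives $o_S\le o_I/2$ and $\mu_S\ge\mu_I-C_1\eps\tau o_I$.
\end{enumerate}
In both cases, after decreasing $c$,
\begin{equation}\label{eq:monotone}
o_S\le(1-c\eps)o_I,\qquad\mu_S-2C_1\eps\tau\,o_S\ge\mu_I-2C_1\eps\tau\,o_I.
\end{equation}
For $I\in\cD_j$ we have $\mu_I\ge0$ and $o_I\le1$.
Hence $f_k$ converges uniformly by \eqref{eq:step} and \eqref{eq:monotone}, and $f_k\ge-2C_1\eps\tau$ for all $k$.

The passage from $f_k$ to $f_{k+1}$ enlarges the support by at most $(R-2)\ell_k$. Together with $U_k1=1$, this gives (i).
By (i), at most $C$ of the functions $\phi_I$, $I\in\cD_j$, are nonzero at a given point. This gives (ii).

We finally prove (iii). Put $o_k=\sum_{I\in\cD_k}o_I\one_I$.
By linearity, $\phi_{I_0}=\sum_{I\in\cD_k}f_k|_I\,\phi_I$ for $k\ge j$. So (i) and (ii) imply
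\[
|\phi_{I_0}(x)-\phi_{I_0}(y)|\le4\,o_k(x)\quad\text{if }d(x,y)\le\ell_k.
\]
With \eqref{eq:monotone}, this proves the H\"older continuity. In particular, $\phi_{I_0}$ extends continuously to the null set removed from $E$.
If $S$ is an inner child of $I$, then ${\mathcal P}=\{I\}$, and \eqref{eq:step} gives $o_S\le C\eps o_I$.
By \eqref{eq:outer}, we obtain $\int o_{k+1}\,\dd m\le C\tau\int o_k\,\dd m$. Since $o_k\le1$,
\[
\iint_{d(x,y)\le\ell_j}\frac{(\phi_{I_0}(x)-\phi_{I_0}(y))^2}{d(x,y)^{\eta+\alpha}}\,m(\dd x)m(\dd y)
\le C\sum_{k\ge j}\lambda_{k+1}\int o_k\,\dd m\le C\lambda_{j+1}\ell_j^\eta\sum_{i\ge0}(CM^{\alpha-\theta})^i<\infty.
\]
The integral over $d(x,y)>\ell_j$ is finite because $\phi_{I_0}\in L^2$.
\end{proof}

Define $T_j:V_j\cap L^2\to L^2$ by $T_j\one_I=\phi_I$.
It is an isometry because the $U_k$ are orthogonal, and $T_j=T_{j+1}U_j$ on $V_j\cap L^2$.
For each $I\in\cD_j$, choose an orthonormal basis of the range of $Q_I$, and include $h_I$ in it if $I$ has color $N$.
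Write $\{h_\nu\}_{\nu\in\Gamma_j}$ for the union of these bases, and $I_\nu$ for the cube to which $h_\nu$ belongs. Put
\[
\psi_\nu=T_{j+1}U_jh_\nu,\quad\nu\in\Gamma_j.
\]

\begin{lem}\label{lem:basis}
The functions $\psi_\nu$ $(\nu\in\bigcup_j\Gamma_j)$ form an orthonormal basis of $L^2$.
They are H\"older continuous, belong to $\cF$, and have integral zero. For $\nu\in\Gamma_j$,
\begin{equation}\label{eq:psi}
|\psi_\nu(x)|\le C_M\ell_j^{-\eta/2}\one_{\{d(x,I_\nu)\le R\ell_j\}}.
\end{equation}
\end{lem}

\begin{proof}
Each $\psi_\nu$, $\nu\in\Gamma_j$, is a finite linear combination of the $\phi_S$, $S\in\cD_{j+1}$.
So the regularity and \eqref{eq:psi} follow from Lemma \ref{lem:phi}.
By construction, $\{\psi_\nu\}_{\nu\in\Gamma_j}$ is an orthonormal basis of ${\rm Ran}\,T_{j+1}\ominus{\rm Ran}\,T_j$.
Taking inner products with $\sum_{I\in\cD_j}\phi_I=1$, we get $\int\psi_\nu\,\dd m=0$ and $\int\phi_I\,\dd m=m(I)$.

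The projection $T_jT_j^*$ has the kernel $\sum_{I\in\cD_j}\phi_I(x)\phi_I(y)/m(I)$.
This kernel has integral one in $y$, and is bounded in absolute value by $C\ell_j^{-\eta}\one_{\{d(x,y)\le2R\ell_j\}}$.
Hence $T_jT_j^*$ converges strongly to $1$ as $j\to\infty$, and to $0$ as $j\to-\infty$. This proves completeness.
\end{proof}

\subsection{The jump kernel}
Let $\Gamma_{j,0}\subset\Gamma_j$ be the set of indices of the functions $h_I$.
For $1\le i\le N$, let $\Gamma_{j,i}$ be the set of the remaining $\nu\in\Gamma_j$ for which $I_\nu$ has color $i$.
All these sets are infinite.
Note that the basis $\{\psi_\nu\}$ depends on the numbers $e_{j,i}$, but not on the numbers $s_I$.

\begin{prop}\label{prop:matrix}
There is $\delta\in(0,1/4)$, depending only on $E$, $\alpha$, $\Lambda$ and $M$, with the following property.
For each $j\in\Z$, let $(A_{\nu\nu'})_{\nu,\nu'\in\Gamma_j}$ be a real symmetric matrix such that
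\begin{itemize}
\item $A_{\nu\nu}\in[\frac32t_{j-1},\frac32t_j]$ for $\nu\in\Gamma_{j,0}$,
and $|A_{\nu\nu}-e_{j,i}|\le\delta\lambda_j$ for $\nu\in\Gamma_{j,i}$ with $i\ge1$;
\item $|A_{\nu\nu'}|\le\delta\lambda_j\one_{\{d(I_\nu,I_{\nu'})\le N\ell_j\}}$ for $\nu\ne\nu'$.
\end{itemize}
Then the orthogonal sum $H$ of the operators $H_j=\sum_{\nu,\nu'\in\Gamma_j}A_{\nu\nu'}\,\psi_\nu\otimes\psi_{\nu'}$ is $\alpha$-stable-like.
\end{prop}

\begin{proof}
We write $d=d(x,y)>0$. Take $s_I=A_{\nu\nu}$, where $h_\nu=h_I$, and define
\[
H_j^0=T_{j+1}U_jD_jU_j^*T_{j+1}^*,\qquad G_j=T_je_{j-1}T_j^*,\qquad J_j=T_{j+1}k_jT_{j+1}^*.
\]
By \eqref{eq:k}, we have $J_j=G_{j+1}-G_j-H_j^0$.
The kernel of $G_j$ is bounded by $C\lambda_j\ell_j^{-\eta}\one_{\{d\le2R\ell_j\}}$, so it tends to $0$ at $(x,y)$ as $j\to\pm\infty$. Thus
\begin{equation}\label{eq:telescope}
-\sum_jH_j^0(x,y)=\sum_jJ_j(x,y),\qquad J_j(x,y)=\sum_{S,S'\in\cD_{j+1}}k_j(S,S')\phi_S(x)\phi_{S'}(y).
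\end{equation}

By Lemma \ref{lem:phi}, the weights $\phi_S(x)\phi_{S'}(y)$ have sum one, and their negative parts have sum at most $C\eps\tau$.
Since $|k_j|\le C\gamma_j/\tau$, the value $J_j(x,y)$ is at least the minimum of $k_j(S,S')$ over the pairs with nonzero weight, minus $C\eps\gamma_j$.
If $d\le2R\ell_{j+1}$, then all these pairs satisfy $d(S,S')\le4R\ell_{j+1}=\rho\ell_{j+1}$.
If $d>2R\ell_j$, then $k_j$ vanishes on all of them. Lemma \ref{lem:one} now gives
\[
\gamma_j\one_{\{d\le2R\ell_{j+1}\}}-C\eps\gamma_j\one_{\{d\le2R\ell_j\}}\le J_j(x,y)\le C\lambda_j\ell_j^{-\eta}\one_{\{d\le2R\ell_j\}}.
\]
We pair the negative term of the $j$-th scale with the positive term of the $(j-1)$-th scale. By \eqref{eq:gain},
\begin{equation}\label{eq:twosided}
Cd^{-\eta-\alpha}\ge\sum_jJ_j(x,y)\ge(1-CM^{\alpha-\theta})\sum_j\gamma_{j-1}\one_{\{d\le2R\ell_j\}}\ge c_Md^{-\eta-\alpha}.
\end{equation}

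The operator $H_j^0$ is diagonal in the basis $\{\psi_\nu\}$, with entries $s_I$ on $\Gamma_{j,0}$ and $e_{j,i}$ on $\Gamma_{j,i}$.
Each cube carries at most $C_M$ indices. So \eqref{eq:psi} implies
\[
\sum_j|H_j^0(x,y)|\le C_Md^{-\eta-\alpha},\qquad\sum_j|H_j(x,y)-H_j^0(x,y)|\le C_M\delta\,d^{-\eta-\alpha}.
\]
For small $\delta$, it follows from \eqref{eq:telescope} and \eqref{eq:twosided} that
\[
J(x,y):=-\frac12\sum_jH_j(x,y)\asymp d^{-\eta-\alpha}.
\]
For small $\delta$, each $H_j$ is also nonnegative, by diagonal dominance.

It remains to identify the form of $H$ with the form \eqref{eq:form} for this $J$.
Since $\int H_j(x,y)\,m(\dd y)=0$, we have
\[
(H_ju,u)=-\frac12\iint(u(x)-u(y))^2H_j(x,y)\,m(\dd x)m(\dd y),\quad u\in L^2.
\]
For $u\in\cF$, dominated convergence gives $\sum_j(H_ju,u)=\cE(u)$.
Thus the form of $H$ extends the closed form $(\cE,\cF)$.
The linear span of the $\psi_\nu$ is a core for the form of $H$ and is contained in $\cF$, so the two forms coincide.
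\end{proof}

To treat continuous spectrum, we need the following standard decomposition.

\begin{lem}\label{lem:jacobi}
Let $B$ be a bounded self-adjoint operator on a separable Hilbert space of infinite dimension, and let $\delta'>0$.
Then the space is the orthogonal sum of infinitely many reducing subspaces,
each having an orthonormal basis $\{v_k\}_{k\ge1}$ in which $B$ is real and tridiagonal, with off-diagonal entries in $[0,\delta']$.
\end{lem}

\begin{proof}
Decompose the space into nonzero cyclic subspaces, on each of which the spectrum has diameter at most $\delta'$.
We may assume that there are infinitely many of them.
Indeed, otherwise one of them has a spectral measure with infinite support, and this measure can be split into infinitely many mutually singular nonzero parts.
The Gram-Schmidt procedure represents $B$ on each subspace by a finite or infinite Jacobi matrix with off-diagonal entries at most $\delta'$.
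If infinitely many of these matrices are infinite, place each finite one in front of a different infinite one.
Otherwise, arrange the finite ones into infinitely many infinite block diagonal matrices.
\end{proof}

\begin{proof}[Proofs of Theorems {\rm \ref{thm:set}} and {\rm \ref{thm:unitary}}]
The necessity of the conditions is Proposition \ref{prop:nec}.
Conversely, let $A$ be injective and nonnegative, and let $\sess(A)$ satisfy \eqref{eq:ratio}.
Put $\Lambda=(2C_*)^N$, and fix $M$ and $\delta$ as above. Choose
\[
e_{j,i}\in\sess(A)\cap[(2C_*)^{i-1}\lambda_j,\ C_*(2C_*)^{i-1}\lambda_j].
\]
Then \eqref{eq:energies} holds.
Let $\cH_j$ be the spectral subspace of $A$ for $(\frac32t_{j-1},\frac32t_j]$.
Since $A$ is injective, the whole space is $\bigoplus_j\cH_j$.

The spectral subspaces $\cH_{j,i}$ for the intervals $(e_{j,i}-\delta\lambda_j,e_{j,i}+\delta\lambda_j)$, $1\le i\le N$,
are mutually orthogonal subspaces of $\cH_j$ of infinite dimension.
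Replace $\cH_{j,N}$ by a reducing subspace of it which has infinite dimension and infinite codimension in it; one exists by Lemma \ref{lem:jacobi}.
Let $\cH_{j,0}$ be the orthogonal complement of $\cH_{j,1}\oplus\dots\oplus\cH_{j,N}$ in $\cH_j$.
It now suffices to find orthonormal bases of the $\cH_{j,i}$, indexed by $\Gamma_{j,i}$, in which $A$ satisfies the conditions of Proposition \ref{prop:matrix}.
The condition on the diagonal entries holds for any such bases.

Under the assumption of Theorem \ref{thm:set} (ii), take bases of eigenvectors.
The matrix is then diagonal, and the $\psi_\nu$ are eigenfunctions of $H$. This proves (ii).
To prove (i), apply (ii) to a diagonal operator whose eigenvalues form a dense subset of $\Sigma\setminus\{0\}$ and have infinite multiplicity.

Finally, let $E=\R^n$ with $n\ge2$. The cubes of a given color in $\cD_j$ form a translate of a lattice, and they all have the same number of children.
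Cutting the lattice into half-lines, we divide $\Gamma_{j,i}$ into infinitely many sequences $\nu_1,\nu_2,\dots$ with $d(I_{\nu_k},I_{\nu_{k+1}})\le N\ell_j$.
Apply Lemma \ref{lem:jacobi} to $A$ on $\cH_{j,i}$ with $\delta'=\delta\lambda_j$, and index each of the resulting bases by one of these sequences.
This proves Theorem \ref{thm:unitary}.
\end{proof}

\begin{rem}\rm
Let $E=\R^n$ and $\alpha<1$. For any $q>1$, there is an $\alpha$-stable-like operator with spectrum $\{0\}\cup\{q^i\mid i\in\Z\}$.
Its eigenfunctions can be chosen with compact support, although the process jumps from every point to every open set.
For the fractional Laplacian, by contrast, $u$ and $(-\Delta)^{\alpha/2}u$ cannot both vanish on a nonempty open set unless $u=0$ (\cite{GSU20}).
For $n\ge2$, there are also $\alpha$-stable-like operators whose spectrum is simple and purely singular continuous,
and others whose spectrum is purely absolutely continuous and nowhere dense.
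By \cite{CK03}, the heat kernels of all these operators are comparable to that of the fractional Laplacian.
\end{rem}

\section{Gaps in the essential spectrum}\label{sect:gap}
\subsection{General Dirichlet forms}
In this subsection we drop Assumption \ref{assum:space}, and $(\cE,\cF)$ is any Dirichlet form on $L^2(E;m)$.
For a Borel set $F$ of finite measure and $s>0$, define
\begin{equation}\label{eq:Phi}
\Phi_s(F)=\min_{u\in\cF}\left\{\cE(u)+s\|u-\one_F\|^2\right\}=\left(sH(s+H)^{-1}\one_F,\one_F\right).
\end{equation}
This quantity measures the boundary of $F$ at energy $s$.
By modifying $F$, one can pass from energy $a$ to energy $b$ at the cost of a factor of order $\sqrt{b/a}$, as in Cheeger's inequality.
The next theorem says that a gap of any length can be crossed at a bounded cost.

\begin{thm}\label{thm:cheeger}
There is an absolute constant $\kappa_0$ with the following property.
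Let $0<a<b$, and let $[a_i,b_i]$ $(1\le i\le k)$ be disjoint intervals in $[a,b]\setminus\sess(H)$.
Then there is a function $\zeta\ge0$, with $\zeta(v)/v\to0$ as $v\to\infty$, such that
for every Borel set $F$ of finite measure there is a Borel set $G$ satisfying
\[
\Phi_b(G)\le\kappa_0^{k+1}\left(\frac ba\prod_{i=1}^k\frac{a_i}{b_i}\right)^{1/2}p,\qquad
m(F\triangle G)\le\kappa_0^{k+1}\frac pa,
\]
where $p=\Phi_a(F)+\zeta(m(F))$. If the intervals do not meet the spectrum of $H$, then one can take $\zeta=0$.
\end{thm}

We first record the usual selection of a level set.

\begin{lem}\label{lem:level}
Let $m(F)<\infty$ and $t>0$.
\begin{enumerate}
\item[{\rm (i)}] For every $u\in\cF$ and every integer $l\ge1$, there is a set $G$ such that
\[
m(F\triangle G)\le16\|u-\one_F\|^2,\qquad\Phi_t(G)\le4l\,\cE(u)+\frac{16t}l\|u-\one_F\|^2.
\]
\item[{\rm (ii)}] For $0<s\le t$, there is a set $G$ such that $m(F\triangle G)\le16\Phi_s(F)/s$ and $\Phi_t(G)\le12\sqrt{t/s}\,\Phi_s(F)$.
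\end{enumerate}
\end{lem}

\begin{proof}
Put $r_i=\frac14+\frac i{2l}$. For $0\le i<l$, let $G_i=\{u>r_i\}$ and $u_i=(u-r_i)_+\wedge\frac1{2l}$.
Since $|u-\one_F|\ge1/4$ on $F\triangle G_i$, each $G_i$ satisfies the first inequality of (i).

The $u_i$ are nonnegative nondecreasing functions of $u$.
The expression of the approximating forms by a Markov kernel (\cite[Section 1.4]{FOT11}) therefore gives $\cE(u_i,u_{i'})\ge0$.
Hence $\sum_i\cE(u_i)\le\cE(\sum_iu_i)\le\cE(u)$.
The functions $2lu_i-\one_{G_i}$ are bounded by $1$ and vanish outside the disjoint sets $\{r_i<u<r_{i+1}\}$, on which $|u-\one_F|\ge1/4$.
Using $2lu_i$ in \eqref{eq:Phi}, we get
\[
\sum_i\Phi_t(G_i)\le4l^2\cE(u)+16t\|u-\one_F\|^2,
\]
which proves (i). For (ii), take the minimizer $u$ for $\Phi_s(F)$ and $l=\lceil2\sqrt{t/s}\rceil$.
\end{proof}

We next iterate this selection inside a gap.

\begin{lem}\label{lem:gap}
Let $0<s<t$ and $[s,t]\cap\sess(H)=\emptyset$. Put $\Pi_0=\one_{(s,t)}(H)$ and
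\[
\zeta_{s,t}(v)=t\sup\{\|\Pi_0\one_G\|^2\mid m(G)\le225v\}.
\]
Then $\zeta_{s,t}(v)/v\to0$ as $v\to\infty$. For every $F$ of finite measure, there is a set $G$ with $m(G)\le225m(F)$ such that
\[
m(F\triangle G)\le392\,\Phi_s(F)/s,\qquad\Phi_t(G)\le4097\left\{450\,\Phi_s(F)+\zeta_{s,t}(m(F))\right\}.
\]
\end{lem}

\begin{proof}
Any $f\in L^2$ is the sum of an integrable function and a function of arbitrarily small $L^2$ norm.
Hence $\sup_{m(G)\le v}(f,\one_G)^2=o(v)$. The first assertion follows because $\Pi_0$ has finite rank.

Put $\Pi_-=\one_{[0,s]}(H)$, $\Pi=\Pi_-+\Pi_0$ and $Z=450\Phi_s(F)+\zeta_{s,t}(m(F))$.
Starting from $G_0=F$, we obtain $G_{i+1}$ from $G_i$ by Lemma \ref{lem:level} (i) with $u=\Pi\one_{G_i}$ and $l=128$.
Let $\delta_i=\|(1-\Pi)\one_{G_i}\|^2$. By \eqref{eq:Phi} and the spectral theorem,
\[
\cE(\Pi_-\one_F)\le2\Phi_s(F),\qquad s\delta_0\le2\Phi_s(F),\qquad t\delta_{i+1}\le2\Phi_t(G_{i+1}).
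\]
Lemma \ref{lem:level} (i) therefore gives
\begin{equation}\label{eq:iterate}
\|\one_{G_{i+1}}-\one_{G_i}\|\le4\sqrt{\delta_i},\qquad t\delta_{i+1}\le1024\,\cE(\Pi\one_{G_i})+\frac{t\delta_i}4.
\end{equation}

Suppose that $\delta_{i'+1}\le\delta_{i'}/2$ for all $i'<i$. Then $\|\one_{G_i}-\one_F\|\le14\sqrt{\delta_0}$.
It follows that $m(F\triangle G_i)\le392\Phi_s(F)/s$, and that $m(G_i)\le225m(F)$ because $\delta_0\le m(F)$. Moreover,
\[
\cE(\Pi\one_{G_i})\le\left(\cE(\Pi_-\one_F)^{1/2}+14\sqrt{s\delta_0}\right)^2+t\|\Pi_0\one_{G_i}\|^2\le Z.
\]
If $t\delta_i>4096Z$, then \eqref{eq:iterate} yields $\delta_{i+1}\le\delta_i/2$.
So these estimates remain valid up to the first $i$ with $t\delta_i\le4096Z$.
Such an $i$ exists, since $Z=0$ forces $\delta_0=0$.
For this $i$, we have $\Phi_t(G_i)\le\cE(\Pi\one_{G_i})+t\delta_i\le4097Z$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{thm:cheeger}}]
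We may assume that $a\le a_1<b_1<\dots<a_k<b_k\le b$.
We pass through these energies in $2k+1$ steps, using Lemma \ref{lem:gap} on each $[a_i,b_i]$ and Lemma \ref{lem:level} (ii) on the other intervals.
Since $\Phi_s(\cdot)\le s\,m(\cdot)$, each step multiplies the measure of the set by at most $225$. Put
\[
\zeta(v)=\sum_i\zeta_{a_i,b_i}(225^{2k+1}v),\qquad\kappa_1=4097\cdot451.
\]
By induction, the set reached at energy $s$ after $l$ steps satisfies $\Phi_s\le\kappa_1^l\Theta p$.
Here $\Theta$ is the product of the square roots of the energy ratios over those steps in which Lemma \ref{lem:level} (ii) was used.
As $1\le\Theta\le s/a$, the next step changes the set by measure at most $392\kappa_1^lp/a$.
The theorem follows with $\kappa_0=\kappa_1^2$.
\end{proof}

\subsection{Order greater than one}
We now return to $\R^n$. The next theorem needs only the comparability of the forms.
It applies to all $\alpha$-stable-like forms and, for $\alpha=2$, to uniformly elliptic operators in divergence form.

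\begin{thm}\label{thm:rigid}
There is an absolute constant $\kappa$ with the following property.
Let $1<\alpha\le2$, and let $(\cE,\cF)$ be a Dirichlet form on $L^2(\R^n)$ whose domain is the Sobolev space of order $\alpha/2$, with
$\cE(u)\asymp\int|\xi|^\alpha|\hat u(\xi)|^2\,\dd\xi$.
Then for $0<a<b$ and any disjoint intervals $[a_i,b_i]\subset[a,b]\setminus\sess(H)$,
\begin{equation}\label{eq:rigid}
\prod_{i=1}^k\frac{b_i}{\kappa a_i}\le C\left(\frac ba\right)^{2/\alpha-1}.
\end{equation}
The constant $C$ depends only on $n$, $\alpha$ and the comparison constants.
In particular, if $1<T\le q$ and $\sess(H)\cap(q^i,Tq^i)=\emptyset$ for all $i\ge0$, or for all $i\le0$, then
\begin{equation}\label{eq:periodic}
T\le\kappa\,q^{2/\alpha-1}.
\end{equation}
\end{thm}

The bound \eqref{eq:periodic} does not involve the comparison constants.
Taking $T=q$, we see that $\{0\}\cup\{q^i\mid i\in\Z\}$ is never the essential spectrum when $q^{2-2/\alpha}>\kappa$.
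Thus Theorems \ref{thm:set} and \ref{thm:unitary} are false on $\R^n$ for every $\alpha\in(1,2)$.

\begin{proof}
By \eqref{eq:Phi}, we have $\Phi_s(G)\asymp\int(s\wedge|\xi|^\alpha)|\widehat{\one_G}(\xi)|^2\,\dd\xi$.
Let $h=b^{-1/\alpha}$, let $r$ be a positive integer multiple of $h$, and let ${\sf e}$ be the first coordinate vector. Take
\[
F=\bigcup_{i=1}^l\left([0,r)^n+2ir{\sf e}\right).
\]
Then $\|\one_F(\cdot+z)-\one_F\|^2\le C|z|m(F)/r$.
Averaging over $|z|\le1/s$ and using Plancherel's theorem, we get $\int_{|\xi|\ge s}|\widehat{\one_F}|^2\,\dd\xi\le Cm(F)/(rs)$.
Since $\alpha>1$,
\[
\Phi_a(F)\le C\int_0^{a^{1/\alpha}}s^{\alpha-1}\frac{m(F)}{rs}\,\dd s\le C_1a^{1-1/\alpha}\frac{m(F)}r.
\]
Choose first $r\ge4C_1\kappa_0^{k+1}a^{-1/\alpha}$.
Then choose $l$ so large that the number $p$ in Theorem \ref{thm:cheeger} is at most $2C_1a^{1-1/\alpha}m(F)/r$.
The set $G$ given by that theorem satisfies $m(F\triangle G)\le m(F)/2$.

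Since $F$ and $F+r{\sf e}$ are disjoint, we have $m(G\triangle(G+r{\sf e}))\ge m(F)$.
By the triangle inequality, $m(G\triangle(G+h{\sf e}))\ge h\,m(F)/r$.
As $b\,|e^{ih\xi_1}-1|^2\le4(b\wedge|\xi|^\alpha)$, it follows that
\[
\Phi_b(G)\ge c\,b\,m(G\triangle(G+h{\sf e}))\ge c\,b^{1-1/\alpha}\frac{m(F)}r.
\]
Comparing this with the upper bound in Theorem \ref{thm:cheeger}, we obtain
\[
\left(\frac ba\right)^{1-1/\alpha}\le C\kappa_0^{k+1}\left(\frac ba\prod_{i=1}^k\frac{a_i}{b_i}\right)^{1/2}.
\]
This is \eqref{eq:rigid} with $\kappa=\kappa_0^2$.
For the last assertion, apply \eqref{eq:rigid} to closed subintervals exhausting $k$ consecutive gaps.
We get $(T/\kappa)^k\le Cq^{k(2/\alpha-1)}$, and \eqref{eq:periodic} follows as $k\to\infty$.
\end{proof}

\section{Sharpness of the gap estimate}\label{sect:sharp}
In this section, we show that \eqref{eq:periodic} is attained up to a constant factor.

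\begin{thm}\label{thm:sharp}
Let $n\ge1$ and $1<\alpha<2$. There is $c=c(n,\alpha)>0$ such that, for every sufficiently large integer $M$ and $q=M^\alpha$,
there is an $\alpha$-stable-like operator on $\R^n$ with no spectrum in
\[
\bigcup_{i\in\Z}\left(q^i,\ c\,q^{2/\alpha-1}q^i\right).
\]
\end{thm}

\begin{proof}
Constants in this proof depend only on $n$ and $\alpha$.
Put $k=\lceil2M^{\alpha-1}\rceil$ and $w=k/M$. We may assume that $w\le1/2$.
The sets $M^{-j}(z+(w,1)^n)$, $z\in\Z^n$, are called the \emph{cores of level $j$}.
Let $\cE^0$ be the form with kernel $|x-y|^{-n-\alpha}$, let $u_O$ be the mean of $u$ over $O$, and define
\[
\cE(u)=\cE^0(u)+w^{-\alpha}\sum_{j\in\Z}q^j\sum_{O\text{ core of level }j}\int_O(u-u_O)^2\,\dd x.
\]
The added kernel lies between $0$ and $Cw^{-\alpha}|x-y|^{-n-\alpha}$, so $\cE$ is $\alpha$-stable-like.
Dilation by $M$ shows that $H$ is unitarily equivalent to $qH$.
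Since $1/w\asymp q^{2/\alpha-1}$ and we may multiply $\cE$ by a constant, it suffices to show that $H$ has no spectrum in an interval $(C_2w^{1-\alpha},c_2w^{-\alpha})$.

We first prove that
\begin{equation}\label{eq:high}
\cE(u)\ge c_2w^{-\alpha}\|u\|^2\quad\text{if $u\in\cF$ has mean zero on every core of level }0.
\end{equation}
Let $\Omega$ be the union of these cores. Then $\int_\Omega u^2\,\dd x\le w^\alpha\cE(u)$.
Every ball of radius $2\sqrt n\,w$ meets $\Omega$ in a set of measure at least $w^n$. Hence
\[
u(x)^2\le2w^{-n}\int_{y\in\Omega,\ |y-x|\le2\sqrt nw}\left\{(u(x)-u(y))^2+u(y)^2\right\}\dd y.
\]
Integration in $x$ gives \eqref{eq:high}.

We next construct a complementary subspace of small energy.
Let $\pi$ be the law of $\sum_{i\ge1}\xi_iM^{-i}$, where the $\xi_i$ are independent and uniform on $\{0,\dots,k-1\}$.
It is supported in $[0,w]$, and also in $M^{-j}(\Z+[0,w])$ for every $j\ge0$.
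For $v=\sum_{z\in\Z^n}v_z\one_{z+[0,1)^n}\in L^2$, put $u=v*\pi^{\otimes n}$.
Then $u$ is constant on every core of level $j\ge0$, and equals $v_z$ on $z+(w,1)^n$.
In particular, $\|v\|^2\le2^n\|u\|^2$. We claim that
\begin{equation}\label{eq:low}
\cE(u)\le C_2w^{1-\alpha}\|u\|^2.
\end{equation}
The cores of negative level contribute at most $2w^{-\alpha}q^{-1}\|u\|^2\le2w^{1-\alpha}\|u\|^2$.
So only $\cE^0(u)$ has to be estimated.

Let $\omega(t)$ be the largest $\pi$-measure of an interval of length $t$. If $n=1$ and $0<t\le1$, then
\[
u(x+t)-u(x)=\sum_z(v_z-v_{z-1})\,\pi((x-z,x-z+t]),
\]
with at most three nonzero terms.
Since $\int\pi((x,x+t])^2\,\dd x\le t\omega(t)$, we get $\|u(\cdot+t)-u\|^2\le Ct\omega(t)\|v\|^2$.
For general $n$, the same bound holds in each coordinate direction, because convolution in the other variables is a contraction. Thus
\begin{equation}\label{eq:omega}
\cE^0(u)\le C\|v\|^2\left(1+\int_0^1t^{-\alpha}\omega(t)\,\dd t\right).
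\end{equation}
The integral over $[w,1]$ is at most $Cw^{1-\alpha}$.
Each $M$-adic interval of length $M^{-i}$ has $\pi$-measure at most $k^{-i}$, so $\omega(t)\le(tM^i+2)k^{-i}$. For $i\ge1$, this gives
\[
\int_{wM^{-i}}^{wM^{1-i}}t^{-\alpha}\omega(t)\,\dd t
\le Cw^{1-\alpha}\left\{\left(\frac{M^{\alpha-1}}k\right)^{i-1}+\left(\frac{M^{\alpha-1}}k\right)^i\right\}\le C2^{-i}w^{1-\alpha}.
\]
Summing over $i$, we obtain \eqref{eq:low}.

Finally, let $C_2w^{1-\alpha}<\lambda<c_2w^{-\alpha}$, and let $u$ be in the domain of $H$.
Take for $v_z$ the mean of $u$ over $z+(w,1)^n$, and put $u_1=v*\pi^{\otimes n}$ and $u_2=u-u_1$.
By \eqref{eq:high} and \eqref{eq:low}, there is $c_\lambda>0$ such that
\[
((H-\lambda)u,u_2-u_1)=\left(\cE(u_2)-\lambda\|u_2\|^2\right)-\left(\cE(u_1)-\lambda\|u_1\|^2\right)\ge c_\lambda(\|u_1\|+\|u_2\|)^2.
\]
Hence $\|(H-\lambda)u\|\ge c_\lambda\|u\|$, and $\lambda$ is not in the spectrum of $H$.
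\end{proof}

\begin{rem}\label{rem:open}\rm
\begin{enumerate}
\item[(i)] We do not know whether Theorems \ref{thm:set} and \ref{thm:unitary} hold on $\R^n$ for $\alpha=1$.
The proof above applies to $\alpha=1$ with $k=2$. The integral in \eqref{eq:omega} is then $O(\log M)$,
and we obtain the gaps $(q^i,cq^{i+1}/\log q)$. So no estimate like \eqref{eq:periodic} with an exponent less than $1$ holds at $\alpha=1$.
\item[(ii)] For $n=1$ and $\alpha<1$, Theorem \ref{thm:set} classifies the essential spectra and the operators with pure point spectrum.
We have not classified the continuous parts in this case.
For $\alpha>1$, we have found the exponent which governs the gaps, but not the exact class of essential spectra.
\end{enumerate}
\end{rem}

\end{document}
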